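\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Condensation and recurrence for VRRW on trees]{Almost sure condensation and recurrence for weakly vertex reinforced random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

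\begin{abstract}
We consider the Vertex Reinforced Random Walk with weight $w(n)=(n+a)^\alpha$, $0<\alpha<1$, on a tree of bounded degree without leaves. We prove that its almost sure behavior changes at $\alpha=1/2$, whatever the tree and the value of $a$. The number of sites visited in $n$ steps is polynomial in $n$ when $\alpha<1/2$, and at most polylogarithmic when $\alpha>1/2$. In the second case, on every regular tree of degree at least three, the walk is recurrent, each site is visited $n^{1-o(1)}$ times, and the range is asymptotically a ball of radius $\log\log n/\log\frac{\alpha}{1-\alpha}$.
MSC 2010 \emph{subject classifications.} 60K35.
\end{abstract}

\maketitle

\section{Introduction}
Let $\T$ be an infinite tree with a root $o$, in which each site has at least $2$ and at most $\Delta$ neighbors. The Vertex Reinforced Random Walk (VRRW) with weight $w$ starts at $X_0=o$, and jumps to a neighbor $y$ of its position with probability
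\begin{equation}\label{def}
\pp(X_{n+1}=y\mid \kF_n)=\frac{w(Z_n(y))}{\sum_{y'\sim X_n}w(Z_n(y'))}.
\end{equation}
Here $\kF_n=\sigma(X_0,\dots,X_n)$, and $Z_n(y)$ counts the visits to $y$ up to time $n$.

The model is due to Pemantle \cite{P92}. With a linear weight on $\Z$, the walk localizes on five sites. This was shown with positive probability by Pemantle and Volkov \cite{PV}, and almost surely by Tarr\`es \cite{T1,T2}. Volkov \cite{V01} proved that the range is also almost surely finite on trees of bounded degree. He then considered general weights \cite{V06}, and found that on $\Z$ a weight of order $n^\alpha$, with $\alpha<1$, does not produce localization. Recurrence on $\Z$ for $\alpha<1/2$ was obtained in \cite{CK,Sch12,Si}.

Weights close to linear were studied by Basdevant, Schapira and Singh \cite{BSS,BSS2}, and by Schapira \cite{Sch21}. The last paper shows that $\sum 1/w(n)^2<\infty$ is necessary for localization on five sites. It also stresses that the real difficulty with this model is to pass from positive probability to probability one.

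Our purpose is to obtain almost sure results for the weights
\[
w(n)=(n+a)^\alpha,\qquad a>0,\quad 0<\alpha<1.
\]
When $\alpha>1/2$, the series $\sum 1/w(n)^2$ converges, but there is no finite trap in which the walk could be caught. We show that it nevertheless condenses on a very small set. Let $R_n:=\{X_0,\dots,X_{n-1}\}$.

\begin{theo}\label{theo.range}
For any tree $\T$ as above and any $a>0$, the following holds almost surely for all $n$ large enough.
\begin{itemize}
\item[(i)] If $\alpha<1/2$, then $|R_n|\ge n^c$, with $c=c(\alpha)>0$. If moreover all degrees are at least $3$, then $\max_x Z_n(x)\le C(\log n)^{4/(1-2\alpha)}$.
\item[(ii)] If $\alpha>1/2$, then $|R_n|\le (\log n)^C$ and $\diam R_n\le(\log n)^{3/4}$.
\end{itemize}
The constant $C$ depends only on $\alpha$, $a$ and $\Delta$.
\end{theo}

So on a tree with degrees at least $3$, the size of the range drops at $\alpha=1/2$ from $n$, up to logarithmic factors, to a power of $\log n$. A condensed walk could still be transient, since the condensate could drift slowly to infinity. Our second result excludes this on regular trees. We write $B(x,r)$ for the ball of radius $r$ around $x$.

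\begin{theo}\label{theo.rec}
Let $\T$ be the regular tree of degree $\Delta\ge3$, let $a>0$ and $1/2<\alpha<1$, and set
\[
\lambda:=\frac{\alpha}{1-\alpha},\qquad \ell_n:=\frac{\log\log n}{\log\lambda}.
\]
Then the walk is almost surely recurrent. More precisely, for any $\eps>0$, almost surely for all $n$ large enough,
\[
B(o,(1-\eps)\ell_n)\subseteq R_n\subseteq B(o,(1+\eps)\ell_n),
\]
and every site of the smaller ball has been visited at least $n^{1-\eps}$ times.
\end{theo}

In particular $|R_n|=(\log n)^{\log(\Delta-1)/\log\lambda+o(1)}$. Note that $a$ may be arbitrarily large, in which case the walk looks for a long time like a transient simple random walk. Other reinforced walks behave differently. On regular trees the once-reinforced walk is transient \cite{DKL}, and so is the linearly edge reinforced walk with large initial weights \cite{P88}. A condensation transition for sublinear VRRW on regular trees is also the subject of the recent preprint of Koo and Ju \cite{KJ}, from which nothing is used here.

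\begin{rem}
We do not treat $\alpha=1/2$, graphs with cycles, or recurrence on non-regular trees. Our results do not bear on the five-site conjecture of \cite{Sch21}, which concerns nearly linear weights.
\end{rem}

The proofs use an \emph{effective time}, which is the number of visits to a site normalized by the current reversible measure. The crossings of an edge of a tree alternate, so neighboring sites have nearly the same effective time. Observations of this kind go back to Davis \cite{Dav}; see also \cite{ABGK}. In this clock the local times approximately solve
\[
\dot z_x=z_x^\alpha\sum_{y\sim x}z_y^\alpha,
\]
and this system blows up in finite time exactly when $\alpha>1/2$.

We then borrow two tools from the analysis of semilinear equations. The first is the energy in similarity variables of Giga and Kohn \cite{GK}, which here is a version of the Lyapunov function of \cite{P92}. It shows that the blow-up is carried by few sites, and that these move by $o(\log n)$ in $n$ steps. It is therefore cheap to start a condensate so far from the past trajectory that the latter cannot disturb it, and this is what gives probability one. The second tool is the method of moving planes \cite{GNN}, which we use to stop the condensate from drifting.

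Section \ref{sec.not} introduces the effective time and the martingale estimates. Theorems \ref{theo.range} and \ref{theo.rec} are proved in Sections \ref{sec.range} and \ref{sec.rec} respectively.

\section{Notation and background}\label{sec.not}

\subsection{VRRW}
We allow any initial configuration $Z_0\in\{0,1\}^\T$, and set $Z_n(x)=Z_0(x)+\#\{1\le m\le n: X_m=x\}$. The two theorems concern $Z_0=\1_{\{o\}}$. The constants $c,C>0$ may change from line to line. They depend only on $\alpha$, $a$ and $\Delta$, and in particular not on $\T$ or $Z_0$. The parent of $x\ne o$ is denoted by $x^-$. We put
\[
w_n(x):=w(Z_n(x)),\qquad N_n(x):=\sum_{y\sim x}w_n(y),\qquad \omega_n(x,y):=w_n(x)w_n(y).
\]
These quantities are nondecreasing in $n$. Each arrival at $x$ follows a visit to one of its neighbors, and therefore
\begin{equation}\label{Nw}
N_n(x)\ge c\,w_n(x).
\end{equation}

\subsection{The effective time}
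For an interval of times $I$ and an edge $\{x,y\}$, let
\[
h_I(x):=\sum_{m\in I}\frac{\1\{X_m=x\}}{w_m(x)N_m(x)},\qquad
h_I(x,y):=\sum_{m\in I}\frac{\1\{X_m=x,\,X_{m+1}=y\}}{\omega_m(x,y)}.
\]
We call $h_I(x)$ the effective time at $x$. By \eqref{def}, it is the compensator of $h_I(x,y)$, for each neighbor $y$. Since the crossings of an edge alternate in direction and $\omega$ is nondecreasing,
\begin{equation}\label{alt}
0\le h_{[m,n)}(x,y)-h_{[m,n)}(y,x)\le \frac1{\omega_m(x,y)},
\end{equation}
whenever $X_m$ is on the same side of the edge as $x$.

When $\alpha>1/2$ we set $q:=1/(2\alpha-1)$, and note that $q+1=2\alpha q$. In this case \eqref{Nw} gives the deterministic bound
\begin{equation}\label{remain}
h_{[n,\infty)}(x)\le C\,(Z_n(x)+a)^{-1/q}.
\end{equation}

\begin{lem}\label{lem.super}
Assume $\alpha>1/2$. For any stopping time $\tau$ and any site $y$, on $\{\tau<\infty\}$,
\[
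\ee[h_{[\tau,\infty)}(y)\mid\kF_\tau]\le C\,(Z_\tau(X_\tau)+a)^{-1/q}.
\]
\end{lem}
\begin{proof}
By \eqref{alt}, the left-hand side does not increase when $y$ moves one step away from $X_\tau$. For $y=X_\tau$, use \eqref{remain}.
\end{proof}

Given an integer $t$, we always write $L:=(\log t)^2$. Let $\kG(\tau,t)$ be the event that for all edges $\{x,y\}$, all $\tau\le m\le n\le t$ and all $\delta\in(0,1]$,
\begin{equation}\label{G}
|h_{[m,n)}(x)-h_{[m,n)}(y)|\le \delta\,h_{[m,n)}(x)+\frac{L}{\delta\,\omega_m(x,y)}.
\end{equation}

\begin{lem}\label{lem.G}
For $t$ large and any stopping time $\tau$, one has $\pp(\kG(\tau,t)^c\mid\kF_\tau)\le t^{-10}$.
\end{lem}
\begin{proof}
Fix $m$, a neighbor $y$ of $x=X_m$, and $\theta\in(0,1]$, and let $\Lambda=(\log t)^{3/2}$. The increments of $n\mapsto\omega_m(x,y)h_{[m,n)}(x,y)$ lie in $[0,1]$. Any variable $\chi\in[0,1]$ satisfies $\ee e^{\pm\theta(\chi-\ee\chi)}\le e^{\theta^2\ee\chi}$. By the maximal inequality for positive supermartingales, outside an event of probability $2e^{-\Lambda}$,
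\[
|h_{[m,n)}(x,y)-h_{[m,n)}(x)|\le\theta h_{[m,n)}(x)+\frac{\Lambda}{\theta\,\omega_m(x,y)}\qquad\text{for all }n.
\]
Take a union bound over $m\le t$, over $y$, and over dyadic $\theta\in[t^{-5},1]$. The inequality then holds for every oriented edge and all $n\le t$, as one sees by moving $m$ to the next visit to $x$. Apply it to both orientations of an edge, with $\theta\in[\delta/8,\delta/4]$, and use \eqref{alt}. This gives \eqref{G} for $\delta\ge t^{-4}$. For smaller $\delta$ it is trivial, since $h_{[m,n)}\le Ct$ and $\omega_m\le Ct^2$.
\end{proof}

\subsection{The martingales $M_n(x)$}
This subsection assumes $\alpha>1/2$. Let
\[
T_I(x):=\sum_{m\in I}\frac{\1\{X_m=x\}}{N_m(x)},\qquad A_n(x):=\frac{(Z_n(x)+a)^{1-\alpha}}{1-\alpha}.
\]
Then $w_n(x)=g(A_n(x))$, where $g(A):=((1-\alpha)A)^\lambda$ is convex because $\lambda=\alpha/(1-\alpha)>1$. By \eqref{Nw},
\begin{equation}\label{TA}
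T_{[0,n)}(x)\le CA_n(x).
\end{equation}
The martingales in the next proof are a variant of those of Tarr\`es \cite{T1,T2}.

\begin{lem}\label{lem.M}
Almost surely, for all large $t$, all $n\le t$ and all $x$,
\[
\Big|A_n(x)-\sum_{y\sim x}T_{[0,n)}(y)\Big|\le L.
\]
\end{lem}
\begin{proof}
The difference is within a constant of the martingale
\[
M_n(x):=\sum_{m<n}\frac{\1\{X_{m+1}=x\}}{w_m(x)}-\sum_{y\sim x}T_{[0,n)}(y).
\]
It has bounded jumps, and after any stopping time its conditional variance is at most $\sum_j w(j)^{-2}<\infty$. Iterating Doob's inequality shows that $\sup_n|M_n(x)|$ has an exponential tail. Now $M(x)$ vanishes until a neighbor of $x$ is visited, and this happens before time $t$ for at most $\Delta t$ sites. We apply the tail bound from these stopping times and use the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem \ref{theo.range}}\label{sec.range}

\subsection{The case $\alpha<1/2$}
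Almost surely $\kG(0,t)$ holds for all large $t$. Let $x$ be a most visited site at time $t$, and $M=Z_t(x)+a$. We may assume that $r:=\lfloor c_1M^{1/2-\alpha}/\log t\rfloor\ge1$, where $c_1$ is a small constant, since otherwise both conclusions hold.

Each visit to $x$ contributes at least $1/(\Delta M^{2\alpha})$ to its effective time, so $h_{[0,t)}(x)\ge cM^{1-2\alpha}$. Using \eqref{G} along a path, with $\delta=1/(2r)$, we get for all $y\in B(x,r)$,
\[
h_{[0,t)}(y)\ge\tfrac12h_{[0,t)}(x)-CLr^2\ge cM^{1-2\alpha}.
\]
On the other hand $h_{[0,t)}(y)\le C(Z_t(y)+a)^{1-2\alpha}$ by \eqref{Nw}. Thus $Z_t(y)\ge cM$ on this ball, and $M\,|B(x,r)|\le Ct$.

In general $|B(x,r)|\ge r$, so that $M^{3/2-\alpha}\le Ct\log t$, and we conclude with $|R_t|\ge t/M$. If all degrees are at least $3$, then $2^r\le Ct$, which gives the bound on $M$. This proves (i).

\emph{From now on $\alpha>1/2$.}

\subsection{A deterministic bound on the range}\label{sec.det}
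We first show that the range is not much larger than the set of sites having a non-negligible effective time.

\begin{prop}\label{prop.det}
There are constants $\kappa$ and $C_0$ such that the following holds for $t$ large. Let $0\le\tau\le n\le t$, and
\[
\kS:=\{x\notin R_\tau:\ h_{[0,n)}(x)\ge(\log t)^{-\kappa}\}.
\]
On $\kG(\tau,t)$ one has $|R_n|\le(\log t)^{C_0}(|\kS|+|R_\tau|)$. If $\tau=0$, one also has $\diam R_n\le(\log t)^{2/3}|\kS|$.
\end{prop}

Set $s_0:=(\log t)^{-\kappa}$, and define $\delta$ by $\delta^3=Ls_0^q$. We will take $\kappa$ large, so that $\delta$ is a large negative power of $\log t$. The constants $c,C$ of this subsection do not depend on $\kappa$.

Let $U:=R_n\setminus R_\tau$. We parametrize the local time of each site by the effective time that remains there,
\[
r_m(x):=h_{[m,n)}(x).
\]
For $x\in U$ and $0<s<r_\tau(x)$, let $m(x,s)$ be the time $m$ such that $r_{m+1}(x)<s\le r_m(x)$. It is the time of a visit to $x$. Let $\zeta_x$ be the continuous function on $[0,\infty)$ which equals $a$ for $s\ge r_\tau(x)$, and satisfies
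\[
-\zeta_x'(s)=w_m(x)N_m(x)=\sum_{y\sim x}\omega_m(x,y),\qquad m=m(x,s),
\]
for almost every $s<r_\tau(x)$. Each visit changes $\zeta_x$ by one. So $Z_m(x)+a$ is within $2$ of $\zeta_x(r_m(x))$ for all $\tau\le m<n$, and within $2$ of $\zeta_x(s)$ when $m=m(x,s)$. By \eqref{remain},
\[
b_x(s):=s^q\zeta_x(s)\le C\qquad\text{for all }s\le1.
\]
We call $x\in U$ a \emph{core} if $b_x(s)\ge c_0$ for some $s\le s_0$, where $c_0$ is the constant of the next lemma. We let $\kK$ be the union of $R_\tau$, $\kS$ and the set of cores.

\begin{lem}\label{lem.tail}
There is a constant $c_0>0$ such that, if $\kappa$ is large enough, every site of $R_n$ is within distance $\ell_t+C$ of $\kK$.
\end{lem}
\begin{proof}
Let $x\in U\setminus\kS$, and suppose that $\zeta_x(s)\ge L^3$ for some $s\ge t^{-3}$. We claim that $x$ has a neighbor $y$ which either belongs to $R_\tau$, or belongs to $U$ and satisfies, for some $s''\in[s/2,s_0]$,
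\begin{equation}\label{up}
\zeta_y(s'')\ge L^3\qquad\text{and}\qquad b_y(s'')\ge c\,b_x(s)^{1/\lambda}.
\end{equation}
Write $\zeta_x(s)-a=\sum_{j\ge0}(\zeta_x(2^js)-\zeta_x(2^{j+1}s))$. Some term is at least $c\zeta_x(s)/(j+1)^2$, and its index satisfies $(j+1)^2\le CL$. Hence there are $s'\in[2^js,2^{j+1}s]$, with $s'<r_\tau(x)<s_0$, and a neighbor $y$, such that at time $m=m(x,s')$,
\[
\omega_m(x,y)\ge\frac{c\,\zeta_x(s)}{(j+1)^2s'}\ge\frac{16L}{s'},\qquad w_m(y)\ge\frac{c\,\zeta_x(s)^{1-\alpha}}{(j+1)^2s'}.
\]
The second bound is at least $c/(Ls_0)$. So $Z_m(y)\ge2L^3$ if $\kappa$ is large, and in particular $y\in R_n$. The first bound, together with \eqref{G} used with the parameter $1/4$, gives $r_m(y)\ge s'':=s'/2$. If $y\in U$, it follows that $\zeta_y(s'')\ge Z_m(y)+a-2$. Since $\alpha q-1=(1-\alpha)q$, we get
\[
b_y(s'')^\alpha\ge c\,2^{j(1-\alpha)q}(j+1)^{-2}\,b_x(s)^{1-\alpha}\ge c\,b_x(s)^{1-\alpha},
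\]
which proves the claim.

Now take any $x\in U\setminus\kS$. Its first visit contributes less than $s_0$ to its effective time, so at that moment it has a neighbor $y$ with weight at least $c/s_0$. Every visit before time $t$ contributes at least $ct^{-2}$. Thus either $y\in R_\tau$, or $\zeta_y(ct^{-2})\ge L^3$ and $\log(1/b_y(ct^{-2}))\le C\log t$.

From $y$ we iterate \eqref{up} until we meet $R_\tau\cup\kS$. Each step divides $\log(1/b)$ by $\lambda$, up to an additive constant. After $\lceil\ell_t\rceil$ steps it is bounded by a constant, which we call $\log(1/c_0)$. During these steps $s$ stays above $t^{-3}$.
\end{proof}

We now show that the functions $b_x$ nearly follow a gradient flow. A dot denotes the derivative with respect to $\sigma:=\log(1/s)$. Put
\[
\xi_x:=b_x+\delta,\qquad F_x:=\xi_x^\alpha\sum_{y\sim x,\ y\in U}\xi_y^\alpha-q\,\xi_x.
\]

\begin{lem}\label{lem.ode}
For $x\in U$ and almost every $s\le s_0$, one has $\dot\xi_x=F_x+e_x$, with
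\[
|e_x|\le C\delta^\alpha+C\xi_x^\alpha\,\1\{x\text{ has a neighbor in }R_\tau\}.
\]
\end{lem}
\begin{proof}
If $s\ge r_\tau(x)$, then $b_x=as^q$ and all terms are $O(\delta^\alpha)$. Let then $s<r_\tau(x)$ and $m=m(x,s)$, and for the moment assume only that $s\le2s_0$. We have
\begin{equation}\label{bdot}
\dot b_x=-qb_x+\sum_{y\sim x}s^{2\alpha q}\,\omega_m(x,y).
\end{equation}
Say that the edge $\{x,y\}$ is \emph{strong for $(x,s)$} if $\omega_m(x,y)\ge L/(\delta^2s)$. An edge which is not strong contributes at most $Ls^q/\delta^2\le C\delta$ to \eqref{bdot}. For a strong edge, $r_m(x)\le s+1/\omega_m(x,y)\le(1+\delta)s$, and \eqref{G} gives
\begin{equation}\label{strong}
|r_m(y)-s|\le4\delta s.
\end{equation}
Then $s^q(Z_m(y)+a)\le C$ by \eqref{remain}, so the edge contributes at most $C\xi_x^\alpha$. It follows that each $b_x$ is $C$-Lipschitz in $\sigma$ for $s\le2s_0$. This also takes care of the neighbors in $R_\tau$. The neighbors outside $R_n$ contribute $O(s^{\alpha q})=O(\delta^\alpha)$.

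It remains to show that for $y\in U$ and $s\le s_0$ the edge contributes $\xi_x^\alpha\xi_y^\alpha+O(\delta^\alpha)$. For a strong edge this follows from \eqref{strong} and the Lipschitz property.

For another edge we must check that $\xi_x^\alpha\xi_y^\alpha=O(\delta^\alpha)$. Let $s'=(1+10\delta)s$, so that $b_y(s)=b_y(s')+O(\delta)$. If $s'\ge r_\tau(y)$, then $b_y(s')=O(\delta)$ and we are done. Otherwise let $m'=m(y,s')$. It suffices to prove that
\[
w_m(x)\,w_{m'}(y)\le \frac{L}{\delta^2s}.
\]
If $m'\le m$, the left-hand side is at most $\omega_m(x,y)$, and the bound holds. If $m'>m$, it is at most $\omega_{m'}(x,y)$. In this case $r_{m'}(x)<s<(1-4\delta)s'$. So by \eqref{strong} the edge is not strong for $(y,s')$, and the bound holds again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.det}]
Let $\sigma_0=\log(1/s_0)$ and $\sigma_1=(2/q)\log t$. For $\sigma\ge\sigma_1$ we have $b_x\le\delta$ for all $x\in U$. At $\sigma_0$ the same holds for $x\notin\kS$. Define
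\[
\kM:=\sum_{x\in U}\xi_x,\qquad \kE:=q\kM-\frac1\alpha\sum_{\{x,y\}}\xi_x^\alpha\xi_y^\alpha,
\]
where the last sum is over the edges with both ends in $U$. Define also
\[
\mu:=|\kS|+\big(|R_\tau|+\delta^{2\alpha-1}|U|\big)\log t.
\]
Since $\delta\le\xi_x\le C$ and $2\alpha>1$, both $\sum_xe_x^2/\xi_x$ and $\sum_x|e_x|$ are at most $C\mu/\log t$. As $\partial\kE/\partial\xi_x=-F_x/\xi_x$,
\begin{equation}\label{energy}
\dot\kE=-\sum_x\frac{\dot\xi_x(\dot\xi_x-e_x)}{\xi_x}\le-\frac12\sum_x\frac{\dot\xi_x^2}{\xi_x}+\frac{C\mu}{\log t}.
\end{equation}
Moreover $\kE(\sigma_0)\le C\mu$, and thus $\kE\le C\mu$ on $[\sigma_0,\sigma_1]$.

Next, $\sum_xF_x=\kM-2\alpha\kE$, so $\dot\kM\ge\kM-C\mu$. Since $\kM(\sigma_1)\le C\mu$, integrating backwards gives
\begin{equation}\label{mass}
\kM\le C\mu\qquad\text{on }[\sigma_0,\sigma_1].
\end{equation}
We also have $\kE(\sigma_1)\ge-C\mu$. So \eqref{energy}, \eqref{mass} and the Cauchy--Schwarz inequality yield
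\[
\sum_x\int_{\sigma_0}^{\sigma_1}|\dot\xi_x|\le\Big(\int_{\sigma_0}^{\sigma_1}\kM\Big)^{1/2}\Big(\int_{\sigma_0}^{\sigma_1}\sum_x\frac{\dot\xi_x^2}{\xi_x}\Big)^{1/2}\le C\mu\sqrt{\log t}.
\]
Each core outside $\kS$ contributes at least $c_0/2$ to the left-hand side. Therefore $|\kK|\le C\mu\sqrt{\log t}$, and Lemma \ref{lem.tail} gives $|R_n|\le\mu(\log t)^{C_1}$, with $C_1$ independent of $\kappa$.

We now fix $\kappa$ so large that $\delta^{2\alpha-1}(\log t)^{C_1+1}\le1/2$. Then
\begin{equation}\label{mu}
\mu\le2\big(|\kS|+|R_\tau|\log t\big),
\end{equation}
which proves the first assertion. For the second, $R_n$ is connected and is covered by $|\kK|$ balls of radius $\ell_t+C$. When $\tau=0$, its diameter is thus at most $C|\kS|\sqrt{\log t}\,\log\log t$.
\end{proof}

\subsection{Persistence of a condensate}
Let $\tau_k$ be the first time some site has local time $k$, and let $\eta:=1/(100q)$.

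\begin{prop}\label{prop.trap}
There is $\gamma>0$ such that the following holds for $k$ large. On the event $\{\tau_k<\infty,\ |R_{\tau_k}|\le k^\eta\}$, with conditional probability at least $1-Ck^{-\eta}$ given $\kF_{\tau_k}$, one has for all $t\in[k^2,\exp(k^\gamma)]$,
\begin{equation}\label{trap}
|R_t|\le(\log t)^{C_0}|R_{\tau_k}|\qquad\text{and}\qquad\sup_xh_{[\tau_k,t)}(x)\le k^{-1/(2q)}.
\end{equation}
\end{prop}
\begin{proof}
Write $\tau=\tau_k$, and note that $\tau\le k^2$ and $X_\tau\in R_\tau$. Let $\epsilon=k^{2\eta-1/q}$. We choose $\gamma$ so small that $\log t\le k^\gamma$ implies $L\le k^\eta$, $(\log t)^{C_0}\le k^\eta$ and $(\log t)^{-\kappa}>k^{-1/(2q)}$. Consider the following events.
\begin{itemize}
\item[(a)] $\kG(\tau,t)$ holds for all $t\ge k^2$.
\item[(b)] $h_{[\tau,\infty)}(y)\le\epsilon$ for all $y\in R_\tau$.
\item[(c)] Among the first $\Delta k^{3\eta}$ sites $x\notin R_\tau$ to be adjacent to the range, none is first visited at a time $m$ with $T_{[\tau,m)}(x^-)<k^{-4\eta}$.
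\end{itemize}
Each fails with probability at most $Ck^{-\eta}$. For (a) and (b) this follows from Lemmas \ref{lem.G} and \ref{lem.super}. For (c), as long as $x$ is unvisited, the probability of jumping to it is at most $w(1)$ times the increment of $T(x^-)$. So each site violates (c) with probability at most $w(1)k^{-4\eta}$.

Assume that the three events hold, and fix $t$. Let $n\le t$ be the largest time with $|R_n|\le k^{3\eta}$, and put $\delta=k^{-3\eta}$. For $x\in R_\tau$ set $m_x=\tau$. For $x\in R_n\setminus R_\tau$, let $m_x$ be the minimum of $n$ and the first time the weight of $x$ reaches $k^{12\eta}$. We prove by induction on $j=d(x,R_\tau)$ that
\begin{equation}\label{ind}
T_{[\tau,m_x)}(x)\le\epsilon k^{29\eta}\qquad\text{and}\qquad h_{[m_x,n)}(x)+\epsilon\le2\epsilon(1+\delta)^j.
\end{equation}
Since $j\le1/\delta$, the second bound gives $h_{[m_x,n)}(x)\le5\epsilon$.

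The case $j=0$ is (b). Let $j\ge1$, let $y=x^-$, and let $m$ be the time of the first visit to $x$. By (c) and the induction hypothesis,
\[
k^{-4\eta}\le T_{[\tau,m)}(y)\le\epsilon k^{29\eta}+5\epsilon\,w_m(y)\,\1\{m>m_y\}.
\]
As $\epsilon k^{29\eta}\le k^{-4\eta}/2$, we get $m>m_y$ and $w_m(y)\ge k^{-4\eta}/(10\epsilon)$. There are at most $k^{12\eta/\alpha}+1$ visits to $x$ before $m_x$, and each contributes at most $1/w_m(y)$ to $T(x)$. This gives the first bound in \eqref{ind}. If $m_x<n$, then $\omega_{m_x}(x,y)\ge k^{8\eta}/(10\epsilon)$, and \eqref{G} yields
\[
h_{[m_x,n)}(x)\le(1+\delta)h_{[m_y,n)}(y)+10Lk^{-5\eta}\epsilon\le(1+\delta)h_{[m_y,n)}(y)+\delta\epsilon.
\]
This gives the second bound, which is trivial if $m_x=n$.

It follows from \eqref{ind} that $h_{[\tau,n)}(x)\le5\epsilon+\epsilon k^{29\eta}/w(0)\le k^{-1/(2q)}$ for all $x$. So the set $\kS$ of Proposition \ref{prop.det} is empty, and $|R_n|\le(\log t)^{C_0}|R_\tau|\le k^{2\eta}$. By the definition of $n$, this forces $n=t$.
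\end{proof}

Let $k_i:=2^{2^i}$ and $E_i:=\{\tau_{k_i}<\infty,\ |R_{\tau_{k_i}}|\le k_i^\eta\}$. Let $E_i^*$ be the event that $E_i$ holds, together with the conclusion of Proposition \ref{prop.trap} for $k=k_i$. For $i$ large,
\begin{equation}\label{Ei}
\{|R_{k_i^2}|\le k_i^\eta\}\subseteq E_i,
\end{equation}
because on the left-hand event some site has local time at least $k_i$ at time $k_i^2$. Applying \eqref{trap} with $t=k_i^4$, we deduce that $E_i^*\subseteq E_{i+1}$. Hence
\begin{equation}\label{chain}
\pp\Big(\bigcap_{j\ge i}E_j^*\ \Big|\ E_i\Big)\ge1-Ck_i^{-\eta}.
\end{equation}

\begin{cor}\label{cor.pos}
On the event $\bigcap_{j\ge i}E_j^*$, for all $t$ larger than a constant depending on $i$, one has $|R_t|\le(\log t)^C$, and also $\diam R_t\le(\log t)^{3/4}$ if $\kG(0,t)$ holds. Moreover, there are constants $p_0>0$ and $t_0$ such that for every $\T$ and every $Z_0\in\{0,1\}^\T$,
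\[
\pp\big(\diam R_t\le(\log t)^{3/4}\text{ for all }t\ge t_0\big)\ge p_0.
\]
\end{cor}
\begin{proof}
Let $k=k_j$, with $j$ the smallest index such that $t\le\exp(k_j^\gamma)$. Then $k\le(\log t)^{2/\gamma}$, and \eqref{trap} gives $|R_t|\le(\log t)^C$. The same bound at time $k^2$ shows that $|R_{\tau_k}|\le(\log\log t)^C$.

Now apply Proposition \ref{prop.det} with $\tau=0$ and $n=t$. By \eqref{trap}, the set $\kS$ is contained in $R_{\tau_k}$. This gives the bound on the diameter.

For the last assertion, fix $i$ such that the right-hand side of \eqref{chain} is at least $1/2$. The event $E_i$ occurs when the walk goes back and forth on one edge until $\tau_{k_i}$, so its probability is at least some constant $p_1>0$. It remains to choose $t_0$ large enough that $\sum_{t\ge t_0}t^{-10}\le p_1/4$, and to use Lemma \ref{lem.G}.
\end{proof}

\subsection{From positive probability to probability one}
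Take now $Z_0=\1_{\{o\}}$, and fix an integer $l$ with $2^l\eta\ge3$. We claim that
\begin{equation}\label{goal}
\pp(E_i\cup E_{i+l})\to1\qquad\text{as }i\to\infty.
\end{equation}
Together with \eqref{chain}, this shows that almost surely $E_j^*$ holds for all large $j$. Theorem \ref{theo.range}(ii) then follows from Corollary \ref{cor.pos} and Lemma \ref{lem.G}.

Let $k=k_i$, $t=k^2$ and $t'=k_{i+l}^2$. Suppose that $\kG(0,t)$ holds and $E_i$ does not. By \eqref{Ei} and Proposition \ref{prop.det}, at least $k^{\eta-o(1)}$ sites satisfy $h_{[0,t)}(x)\ge(\log t)^{-\kappa}$. If $N$ is the value of $N_m(x)$ at the first visit to $x$, then \eqref{Nw} gives
\[
h_{[0,t)}(x)\le\sum_{j\ge0}\frac1{w(j)\max(N,c\,w(j))}\le CN^{-(2\alpha-1)/\alpha}.
\]
So for all these sites $N\le(\log t)^{C_2}$, with $C_2$ a constant. Call a first visit to a site $x\neq o$ \emph{light} when it has this property.

Let $r=\lceil(\log t)^{4/5}\rceil$. At each light first visit before time $t$ we start a trial, unless one is already in progress. Fix a descendant $x^*$ of the current site $x$, at distance $r$ from it. Such a descendant exists because $\T$ has no leaves. The trial succeeds if the walk goes straight to $x^*$, and then stays in $B(x^*,r-2)$ for $t'$ steps. It fails as soon as one of these requirements is violated.

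The descendants of $x$ are unvisited, so the walk goes straight to $x^*$ with probability at least $c^r(\log t)^{-C_2}$. When it arrives there, all local times in $B(x^*,r-1)$ are $0$ or $1$. Since $(\log(t'+1))^{3/4}\le r-2$, Corollary \ref{cor.pos}, applied with the root $x^*$, shows that the second requirement is met with probability at least $p_0$. Thus each trial succeeds with conditional probability at least $t^{-o(1)}$.

At most $\Delta^{r+1}=t^{o(1)}$ new sites are visited during a trial. Consequently, if none succeeds, at least $k^{\eta/2}$ trials take place and all fail. The probability that the first $k^{\eta/2}$ trials take place and fail tends to zero. Finally, if a trial succeeds, then $|R_{t'}|\le t+t^{o(1)}\le k_{i+l}^\eta$, and $E_{i+l}$ holds by \eqref{Ei}. This proves \eqref{goal} and completes the proof of Theorem \ref{theo.range}. \hfill$\square$

\section{Proof of Theorem \ref{theo.rec}}\label{sec.rec}
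In this section $\T$ is regular, of degree $\Delta\ge3$. For $i$ large we set
\[
k=k_i,\qquad\tau=\tau_k,\qquad t=t_i:=\big\lfloor\exp\exp\big((\log k)^{1/3}\big)\big\rfloor,
\]
\[
\epsilon=k^{-1/(2q)},\qquad K=\epsilon^{-1/(2\lambda)},\qquad E=(\log t)^5.
\]
Note that $K$ is a power of $k$, whereas $\log t=k^{o(1)}$. By the previous sections, almost surely for all large $i$, the event $\kG(0,t)$ and the conclusion of Lemma \ref{lem.M} hold, and
\begin{equation}\label{input}
|R_{t+1}|\le(\log t)^C,\qquad\sup_xh_{[\tau,t)}(x)\le\epsilon.
\end{equation}
The rest of the argument is deterministic. Since $g(K^2)\epsilon\le1$, we have for $\tau\le n\le t$,
\begin{equation}\label{small}
A_n(x)\le K^2\quad\Longrightarrow\quad T_{[\tau,n)}(x)\le1.
\end{equation}

\subsection{Reflections}
A \emph{reflection} consists of a site $v\notin R_\tau$, called its center, a child $v^+$ of $v$, and an isomorphism $x\mapsto\bar x$ from the component of $v^+$ in $\T\setminus\{v\}$ onto the component of $v^-$, which sends $v^+$ to $v^-$. We call $\bar x$ a mirror image of $x$. Every site of the second component at distance $d(x,v)$ from $v$ is a mirror image of $x$, for a suitable isomorphism.

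\begin{prop}\label{prop.order}
For every reflection, every $x$ in its domain and every $n\in[\tau,t]$,
\begin{equation}\label{order}
D_n(x):=A_n(\bar x)-A_n(x)\ge-E.
\end{equation}
\end{prop}

The proof is by induction on $n$, and uses the following consequences of \eqref{order}.

\begin{lem}\label{lem.cons}
Suppose that \eqref{order} holds for all reflections at some time $m\in[\tau,t]$. Let $x\notin R_\tau$ be such that $A_m(x)\ge K$. Then:
\begin{itemize}
\item[(i)] $A_m(x^-)\ge\max(K^2/2,\,cA_m(x))$;
\item[(ii)] $d(x,R_\tau)\le\rho$, where $\rho:=\lceil C\log\log t\rceil$;
\item[(iii)] if $x$ is in the domain of a reflection with center $v$, then for $y\in\{x,\bar x\}$ and $n\in[m,t]$,
\[
|h_{[m,n)}(y)-h_{[m,n)}(v)|\le\frac{C\rho L}{w_m(x)}.
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) By Lemma \ref{lem.M}, some neighbor $y$ of $x$ has $T_{[\tau,m)}(y)\ge cA_m(x)$. By \eqref{small} and \eqref{TA}, it satisfies $A_m(y)\ge\max(K^2,cA_m(x))$. Either $y=x^-$, or $x^-$ is a mirror image of $y$ for a reflection centered at $x$. In both cases (i) follows.

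(ii) Assume $j=d(x,R_\tau)\ge2$, and take as center the ancestor of $x$ at distance $1$ from $R_\tau$. Then $x$ has $(\Delta-1)^{j-2}$ mirror images. All of them have been visited, by \eqref{order}. We conclude with \eqref{input}.

(iii) A site on the path from $x$ to $v$, other than $x$ and $x^-$, is a mirror image of $x$ or of $x^-$, according to the parity of its distance to $x$. So by (i) and \eqref{order}, all sites of this path have weight at least $c\,w_m(x)$. By \eqref{order} again, the same holds on the path from $v$ to $\bar x$. On each of these edges we apply \eqref{G} with $\delta=\omega_m^{-1/2}$, recalling from \eqref{remain} that effective times are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.order}]
The errors coming from Lemma \ref{lem.M} could be amplified by the blow-up. To prevent this we prove, along with \eqref{order}, that $D_n(x)$ is large and positive before any amplification can take place at $x$.

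Fix a reflection with center $v$. For $x$ in its domain, let
\[
\Gamma_n(x):=\sum_{\tau\le m<n}g'(A_m(x))\,\1\{A_m(x)\ge K\}\,h_{\{m\}}(v).
\]
If \eqref{order} holds before time $n$, then Lemma \ref{lem.cons} and its proof show the following. First, $\Gamma_n(x)=0$ if $d(x,v)>\rho$. Second, the increments of $\Gamma(x)$ up to time $n$ are at most $C/K$. Third, $\Gamma_n(x^-)\ge c_2\Gamma_n(x)$ for $x\ne v^+$, with a constant $c_2\le1$. For $1\le j\le\rho$, put
\[
\gamma_j:=\frac1{8\Delta}\Big(\frac{c_2}4\Big)^{\rho-j},\qquad K_1:=\frac K2,\qquad K_{j+1}:=\gamma_jK_j.
\]
Since $\rho^2=o(\log k)$, we have $K_j=K^{1-o(1)}\ge E$, and $\gamma_j\ge C/K$. We prove by induction on $n$, simultaneously for all reflections, both \eqref{order} and
\begin{equation}\label{margin}
\Gamma_n(x)\ge\gamma_j,\quad j=d(x,v)\qquad\Longrightarrow\qquad D_n(x)\ge K_j.
\end{equation}
At time $\tau$ the sites $x$ are unvisited, so $D_\tau(x)\ge0$ and $\Gamma_\tau(x)=0$. Assume now that both statements hold before time $n$.

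Let $y$ be in the domain, at distance $j$ from $v$. Set $d_m(y)=K_j$ if $j\le\rho$ and $\Gamma_m(y)\ge\gamma_j$, and $d_m(y)=-E$ otherwise. This is a nondecreasing lower bound for $D_m(y)$, $m<n$. We claim that for any $n'\in[\tau,n]$,
\begin{equation}\label{key}
T_{[n',n)}(\bar y)-T_{[n',n)}(y)\ge\sum_{n'\le m<n}d_m(y)\big(\Gamma_{m+1}(y)-\Gamma_m(y)\big)-C\rho L\log t.
\end{equation}
Let $J$ be the set of times $m\in[n',n)$ with $A_m(y)\ge K$. Using \eqref{small} for the other times,
\[
T_{[n',n)}(y)\le1+\sum_{m\in J}g(A_m(y))\,h_{\{m\}}(y),
\]
\[
T_{[n',n)}(\bar y)\ge\sum_{m\in J}g\big(A_m(y)+d_m(y)\big)\,h_{\{m\}}(\bar y).
\]
In both sums the coefficients are nondecreasing and at most $Cw_m(y)$. Cut $J$ into at most $C\log t$ intervals on which $w_m(y)$ varies by at most a factor $2$. On each interval, summation by parts and Lemma \ref{lem.cons}(iii) allow us to replace $h(y)$ and $h(\bar y)$ by $h(v)$, at a cost $C\rho L$. Then \eqref{key} follows from the convexity of $g$.

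The negative terms of the sum in \eqref{key} add up to at least $-2\gamma_jE\ge-E/(4\Delta)$. Now by Lemma \ref{lem.M},
\[
D_n(x)-D_{n'}(x)\ge\sum_{y\sim x,\ y\ne v}\big(T_{[n',n)}(\bar y)-T_{[n',n)}(y)\big)-4L,
\]
since when $x=v^+$ the site $v$ contributes equally to $x$ and $\bar x$. Therefore
\begin{equation}\label{incr}
D_n(x)\ge D_{n'}(x)-E/2+P(x),
\end{equation}
where $P(x)\ge0$ is the total of the positive terms in \eqref{key} over the neighbors $y\neq v$ of $x$. Taking $n'=\tau$ gives \eqref{order}.

We turn to \eqref{margin}. Suppose that $d(x,v)=j+1\ge2$ and $\Gamma_n(x)\ge\gamma_{j+1}$. Then $\Gamma_n(x^-)\ge4\gamma_j$. So with $n'=\tau$ we have $P(x)\ge2\gamma_jK_j$, and \eqref{incr} gives $D_n(x)\ge K_{j+1}$.

Finally suppose that $x=v^+$ and $\Gamma_n(x)>0$. Let $n'<n$ be the first time at which $A_{n'}(v^+)\ge K$. Lemma \ref{lem.cons}(i), applied to $v^+$ and then to $v$, gives $A_{n'}(v^-)\ge K^2/2$. Hence $D_{n'}(v^+)\ge K^2/4$, and $D_n(v^+)\ge K_1$ by \eqref{incr}. This completes the induction.
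\end{proof}

\subsection{The outer ball}
Let $n$ be large, and let $i$ be the smallest index with $t_i\ge n$. Then $\log k\asymp(\log\log n)^3$ and $\tau\le k^2\le n$. Write $\varrho(n):=\max_{x\in R_n}d(o,x)$.

We use the construction of Section \ref{sec.det} on the time interval $[0,n)$, that is with starting time $0$ and horizon $n$. The event $\kG(0,n)$ holds for $n$ large. By \eqref{input}, the set $\kS$ is contained in $R_\tau$. So by \eqref{mu} and Theorem \ref{theo.range}, $\mu\le2|R_\tau|\le(\log\log n)^C$.

Let $x$ be a core with $j:=d(x,R_\tau)\ge2$. Take $s$ with $b_x(s)\ge c_0$, and let $m=m(x,s)$. Then $s\le\epsilon$ and $Z_m(x)\ge cs^{-q}$. It follows that $A_m(x)\ge cs^{-1/(\lambda-1)}\ge K$.

Consider the $(\Delta-1)^{j-2}$ mirror images of $x$ about its ancestor at distance $1$ from $R_\tau$. By Proposition \ref{prop.order}, each satisfies $Z_m(\bar x)\ge cs^{-q}$. By Lemma \ref{lem.cons}(iii), each also satisfies
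\[
h_{[m,n)}(\bar x)\ge s-C\rho Ls^{\alpha q}\ge s/2,
\]
where we used that $\alpha q>1$, $s\le\epsilon$ and $\rho L=k^{o(1)}$. Thus $b_{\bar x}(s/2)\ge c$ for all of them. By \eqref{mass}, their number is at most $C\mu$, and so $j\le C\log\log\log n$. Lemma \ref{lem.tail} now yields
\begin{equation}\label{rad}
\varrho(n)\le\varrho(k^2)+\ell_n+C\log\log\log n.
\end{equation}
Theorem \ref{theo.range} gives $\varrho(k^2)\le C\log k$, so \eqref{rad} shows that $\varrho(n)\le C(\log\log n)^3$ for all large $n$. Applying this bound at time $k^2$, we get $\varrho(k^2)=o(\ell_n)$. Inserting this in \eqref{rad} gives $\varrho(n)\le(1+o(1))\ell_n$.

\subsection{The inner ball}
Keep the same $n$ and $i$. Let $M=\max_xZ_n(x)$ and $A^*=\max_xA_n(x)$. By Theorem \ref{theo.range}, $M=n^{1-o(1)}$.

Any site at distance at least $2$ from $R_\tau$ has a mirror image among its ancestors at distance $0$ or $1$ from $R_\tau$. So by Proposition \ref{prop.order} there is a site $x_0$ with
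\[
d(o,x_0)\le\varrho(k^2)+1=o(\ell_n)\qquad\text{and}\qquad A_n(x_0)\ge A^*/2.
\]
Let $m_0$ be the first time at which $A_{m_0}(x_0)\ge A^*/4$. There are at least $cM$ visits to $x_0$ in $[m_0,n)$, and therefore $h_{[m_0,n)}(x_0)\ge s:=cM^{1-2\alpha}$. Note that $g(A^*)\,s\ge cA^*$.

Let $x_0,x_1,\dots$ be any path. For $j\le(1-\eps/2)\ell_n$, we construct times $m_j$ such that
\begin{equation}\label{spread}
A_{m_j}(x_j)\ge\theta_jA^*\qquad\text{and}\qquad h_{[m_j,n)}(x_j)\ge4^{-j}s,
\end{equation}
where $\theta_0=1/4$ and $\theta_{j+1}=c\,4^{-j}\theta_j^\lambda$. Then $\log(1/\theta_j)\le C\lambda^j=o(\log n)$, so that $\theta_j=n^{-o(1)}$ uniformly in this range.

Assume \eqref{spread} for some $j$. After time $m_j$, each visit to $x_j$ contributes at most $n^{-2\alpha+o(1)}$ to its effective time, and this is negligible compared with $4^{-j}s$. So we can choose $m_{j+1}$ such that each of $[m_j,m_{j+1})$ and $[m_{j+1},n)$ carries an effective time at least $4^{-j}s/3$ at $x_j$. By Lemma \ref{lem.M},
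\[
A_{m_{j+1}}(x_{j+1})\ge\tfrac13\,g(\theta_jA^*)\,4^{-j}s-L\ge\theta_{j+1}A^*.
\]
In particular $\omega_{m_{j+1}}(x_j,x_{j+1})\ge n^{2\alpha-o(1)}$. Then \eqref{G}, with $\delta=1/8$, gives $h_{[m_{j+1},n)}(x_{j+1})\ge4^{-j-1}s$. This proves \eqref{spread} for $j+1$.

Every site of $B(o,(1-\eps)\ell_n)$ is within distance $(1-\eps/2)\ell_n$ of $x_0$. By \eqref{spread}, it has been visited $n^{1-o(1)}$ times by time $n$. In particular every site is visited infinitely often, and the proof of Theorem \ref{theo.rec} is complete. \hfill$\square$

\end{document}
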